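\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bi}{\mathbf{n}^{(i)}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Exact laws for coherent backscattering in the Fock space
of weakly modulated bosonic atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that coherent backscattering in Fock space occurs in disordered
Bose-Hubbard rings with any number $L\ge3$ of sites, any number $N\ge2$ of
atoms and any nonzero interaction, provided the on-site energies carry an
arbitrarily weak random modulation that is symmetric in time.
The initial Fock state becomes exactly twice as probable as every other one,
and a flux that breaks time-reversal symmetry removes the peak entirely.
These laws are reached in a time polynomial in $L$ and $N$.
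One typical waveform can serve for all runs, so that only the static
disorder is averaged.
No semiclassical approximation or ergodic hypothesis is used.
We also obtain the exact crossover function for weak interaction and weak
flux. It shows that the factor two is produced by the interaction: without
it, dilute atoms are backscattered with an enhancement $N+1$ if they start
on distinct sites and $2^N$ if they start on the same site.
\end{abstract}

\maketitle

\section{Introduction}

A thermalizing quantum system is expected to forget in which of its
accessible states it was prepared \cite{Deu,Sre}.
Time-reversal symmetry limits this loss of memory.
A returning path has the same amplitude as its reverse, and their
interference survives a disorder average.
For a single wave this is the origin of coherent backscattering and weak
localization \cite{Akk}.

Engl \textit{et al.}\ \cite{Eng} carried this mechanism over to the Fock
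space of interacting bosons and predicted a doubled return probability.
Their derivation assumes large occupations and discards all pairs of
mean-field trajectories that are not identical or time-reversed.
Schlagheck and Dujardin \cite{SD} found numerically that the peak persists
for five atoms on four sites, where it is reduced by a gauge field, and
proposed an experiment to detect it.
Later work added the effect of discrete symmetries \cite{Sch19,Hum}.
To our knowledge, the effect in Bose-Hubbard systems still rests on
semiclassical arguments and simulations of small lattices (see
Ref.~\cite{Urb26} for a review).
These do not tell us whether the factor two is ever exact, whether it
survives on a large lattice at low filling, or how it emerges when the
interaction is turned on.

The purpose of this paper is to answer these questions with proofs.
We keep the Hamiltonian, the disorder ensemble and the observable of
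Ref.~\cite{SD}, and add a weak modulation of the on-site energies which is
played forward and then backward.
Our backscattering laws concern this modulated experiment.
We do not prove a factor two for the strictly static one.

Several ingredients have precedents.
Time-symmetric driving has been used to control single-particle
backscattering \cite{Hai} and to define time-reversal invariant random
circuits \cite{Kha,Wu}.
It rests on Dyson's observation that $V^TV$ is distributed according to
the circular orthogonal ensemble if $V$ is Haar distributed \cite{Dys}.
Random driving of a controllable system eventually produces such a $V$
\cite{Ban}, and Vermersch \textit{et al.}\ \cite{Ver} observed numerically
that disorder quenches do so rapidly in Hubbard models.
We need three further things: a rate of convergence that resolves
exponentially small probabilities, the decorrelation of opposite fluxes,
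and the decorrelation of different static potentials under one and the
same drive.

Section~\ref{sec:exp} describes the procedure and states the main result,
which is proved in Sections~\ref{sec:cbs} and \ref{sec:single}.
Section~\ref{sec:free} derives the crossover to noninteracting atoms.
Section~\ref{sec:static} discusses what changes without the modulation.

\section{The modulated experimental procedure}
\label{sec:exp}

We place $N\ge2$ bosons on a ring of $L\ge3$ sites.
In units where $\hbar$ and the hopping amplitude $J$ equal one,
\begin{equation}
 H(\epsilon,\Phi)=\sum_{l=1}^L\big[\epsilon_l\hat n_l
 -(e^{i\varphi_l}b_l^\dagger b_{l-1}+{\rm h.c.})\big]+UQ ,
 \label{eq:H}
\end{equation}
with $Q=\frac12\sum_l b_l^{\dagger2}b_l^2$ and $b_0\equiv b_L$.
Fock state probabilities depend on the hopping phases only through the
flux $\Phi=\sum_l\varphi_l$.
We put all of it on the bond between the sites $L$ and $1$.
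The Hilbert space $\mathcal H$ has dimension $D=\binom{N+L-1}{N}$.
The static energies $\epsilon_l$ are independent and uniform in $[0,W]$,
and an overbar denotes their average.

A \emph{waveform} consists of $M$ patterns $\xi^{(j)}\in[-w/2,w/2]^L$ and
hold times $t_j\in[0,\tau]$, drawn independently and uniformly.
We write $\E$ for the average over waveforms.
The atoms are prepared in a Fock state $|\bi\rangle$, the patterns are
added to $\epsilon$ in the order $1,\dots,M,M,\dots,1$, and the site
populations are measured.
This takes a time of at most $2M\tau$.
The sign of the Hamiltonian is never reversed.

The first half of the evolution is $V_\Phi=u_M\cdots u_1$ with
$u_j=\exp[-it_jH(\epsilon+\xi^{(j)},\Phi)]$.
Since $H(\epsilon,\Phi)^T=H(\epsilon,-\Phi)$, the second half is
$V_{-\Phi}^T$. The probability of detecting $|\bn\rangle$ is therefore
\begin{equation}
 p_\bn=\big|\langle\Omega|V_\Phi\otimes V_{-\Phi}|\bi,\bn\rangle\big|^2,
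 \quad |\Omega\rangle=\sum_{\mathbf m}|\mathbf m,\mathbf m\rangle .
 \label{eq:p}
\end{equation}
We compare it with
\begin{equation}
 p^*_\bn=\begin{cases}
 (1+\delta_{\bn,\bi})/(D+1), & \sin\Phi=0,\\
 1/D, & \sin\Phi\ne0,
 \end{cases}
 \label{eq:law}
\end{equation}
and set $s=1$ in the first case and $s=|\sin\Phi|$ in the second.
Throughout, $C$ denotes positive constants that depend only on $U$, $W$,
$w$ and $\tau$.

\begin{theorem}\label{thm:main}
Let $U\ne0$ and $W,w,\tau>0$. The following holds for all $L$, $N$,
$\Phi$, $\bi$ and $\bn$.

(a) For every static potential $\epsilon\in[0,W]^L$,
\begin{equation}
 |\E p_\bn-p_\bn^*|\le D\exp\Big(-\frac{s^2M}{CL^5N^{15}}\Big).
 \label{eq:a}
\end{equation}

(b) If $0<\eta<1$ and $M\ge C(LN)^{38}/(s\eta)^5$, then
\begin{equation}
 \E\big[(\overline{p_\bn}/p_\bn^*-1)^2\big]\le\eta .
 \label{eq:b}
\end{equation}
\end{theorem}

Part (b) says that one can draw a single waveform, keep it for all runs,
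and vary only the static disorder.
With probability at least $1-\eta^{1/3}$ over that draw,
$\overline{p_\bn}$ obeys Eq.~\eqref{eq:law} to relative accuracy
$\eta^{1/3}$.
As $\ln D\le LN$, both parts involve polynomial times.
At fixed filling and large $L$ these are far shorter than the Heisenberg
time, which grows exponentially.
The exponents are crude upper bounds and should not be read as estimates
for an experiment.

For the system of Ref.~\cite{SD} we have $D=56$.
The initial state $|1,2,2,0\rangle$ then has the limiting probability
$2/57$ and every other state $1/57$.
With a flux, all of them have $1/56$.

\section{Coherent backscattering in Fock space}
\label{sec:cbs}

Equation~\eqref{eq:p} describes two replicas of the ring driven by the same
waveform. We first determine how one-body and two-body operators act on
such a pair, and then show that the pair relaxes.
Operators are measured in the Hilbert-Schmidt norm $\|\cdot\|$, and
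$\|\cdot\|_{\rm op}$ is the operator norm of a linear map.
We abbreviate $A^\pm=A\otimes1\pm1\otimes A$.

\subsection{The pseudospin of two replicas}

Let $a_l$ and $c_l$ annihilate atoms in the two replicas.
The operators $E_{lm}=a_l^\dagger a_m+c_l^\dagger c_m$ generate the group
$U(L)$ of common single-particle transformations.
They commute with the pseudospin defined by $S_+=\sum_la_l^\dagger c_l$ and
$S_z=(N_a-N_c)/2$.
By $U(L)\times U(2)$ duality \cite{How}, the states with $2q$ atoms, spin
$S$ and given $S_z$ carry the irreducible representation of $U(L)$ with
Young diagram $(q+S,q-S)$.
Hence $\mathcal H\otimes\mathcal H$ splits into inequivalent irreducible
sectors $S=0,\dots,N$, with projectors $P_S$ and dimensions
\begin{equation}
 d_S=\frac{2S+1}{L-1}\binom{N+S+L-1}{L-2}\binom{N-S+L-2}{L-2}.
 \label{eq:d}
\end{equation}
The exchange of the replicas is $F=\sum_S(-1)^{N-S}P_S$.

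Each $a_l$ or $a_l^\dagger$ changes $S$ by $\pm\frac12$.
On the sector with $2q$ atoms, spin $S$ and $S_z=m$, the two operators
$\sum_la_l^\dagger P_{S\mp1/2}a_l$ are scalars by Schur's lemma.
By the Wigner-Eckart theorem they are proportional to $S+m$ and $S-m+1$,
with factors independent of $m$, and their sum is $q+m$.
Likewise, $\sum_la_lP_{S\mp1/2}a_l^\dagger$ are proportional to $S-m$ and
$S+m+1$, with sum $L+q+m$. These conditions give
\begin{align*}
 \sum_la_l^\dagger P_{S-1/2}a_l&=\frac{(q+S+1)(S+m)}{2S+1},\\
 \sum_la_lP_{S-1/2}a_l^\dagger&=\frac{(L+q-S-1)(S-m)}{2S+1}.
\end{align*}
To lower $S$ by one with two operators, or by two with four, every operator
must lower it. Multiplying the successive factors, starting from $q=N$ and
$m=0$, we obtain
\begin{align}
 \sum_{ij}\|P_{S-1}a_i^\dagger a_jP_S\|^2&=d_S\,\alpha(S),
 \label{eq:sum1}\\
 \sum_{ijkl}\|P_{S-2}a_i^\dagger a_j^\dagger a_ka_lP_S\|^2
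 &=d_S\,\beta(S),\label{eq:sum2}
\end{align}
where
\begin{align}
 \alpha(S)&=\frac{S(N+S+1)(L+N-S-1)}{2(2S+1)},\nonumber\\
 \beta(S)&=\frac{S(S-1)(N+S)(N+S+1)}{4(4S^2-1)}\nonumber\\
 &\quad\times(L+N-S-1)(L+N-S).\label{eq:rates}
\end{align}

Schur's lemma converts these sums into statements about individual
operators. Let $h$ be a traceless $L\times L$ matrix and
$\hat h=\sum h_{lm}b_l^\dagger b_m$. Such matrices form an irreducible
representation of dimension $L^2-1$, so that
\begin{gather}
 \|\hat h\|^2=D\chi\|h\|^2,\quad
 \chi=\frac{N(N+L)}{L(L+1)}\ge\frac NL,\label{eq:chi}\\
 \|P_{S-1}\hat h^-P_S\|^2=\frac{4\|h\|^2}{L^2-1}\,d_S\alpha(S).
 \label{eq:one}
\end{gather}
Here $\chi=\tr[\hat n_2(\hat n_1+1)]/D$.
The factor $4$ arises because the two replicas contribute equal
amplitudes, as conjugation with $F$ shows.

A two-body operator
$\hat A=\frac12\sum A_{ij,kl}b_i^\dagger b_j^\dagger b_kb_l$ is specified by
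a matrix $A$ on the two-boson space.
These matrices decompose into scalars, traceless one-body operators, and an
irreducible remainder $\mathcal V$ of dimension $L^2(L-1)(L+3)/4$.
Only the component $A_{\mathcal V}$ can change $S$ by two, and
Eq.~\eqref{eq:sum2} gives
\begin{equation}
 \|P_{S-2}\hat A^+P_S\|^2
 =\frac{\|A_{\mathcal V}\|^2}{\dim\mathcal V}\,d_S\beta(S).
 \label{eq:two}
\end{equation}
Here the factor $4$ cancels the square of the $\frac12$ in $\hat A$.
The interaction $Q$ corresponds to $A=\sum_l|ll\rangle\langle ll|$, which is
orthogonal to all traceless one-body operators.
Removing its trace leaves $\|A_{\mathcal V}\|^2=L(L-1)/(L+1)$, and so
\begin{equation}
 \|P_{S-2}Q^+P_S\|^2=\frac{4d_S\beta(S)}{L(L+1)(L+3)}.
 \label{eq:Q}
\end{equation}

\subsection{Relaxation of the replicas}

Let $H=H(\epsilon,\Phi)$ and $H'=H(\epsilon',\Phi')$, with
$\epsilon,\epsilon'\in[0,W]^L$, generate the one-step propagators $u$ and
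$u'$ for the same pattern and hold time. We define
\[
 \cM X=\E\,(u\otimes u')X(u\otimes u')^\dagger .
\]
If $H\ne H'$, let $\Pi$ be the orthogonal projection onto multiples of the
identity, and let the \emph{mismatch} $\Delta$ be the norm of the traceless
part of the single-particle matrix of $H-H'$.
If $H=H'$, let $\Pi$ project onto ${\rm span}\{1,F\}$ and put $\Delta=1$.

\begin{lemma}\label{lem:two}
We have $\|\cM^M-\Pi\|_{\rm op}\le e^{-gM}$ with
$g=\min(1,\Delta^2)/(CL^5N^{15})$.
\end{lemma}

\textit{Proof.}
Set $K=H\otimes1+1\otimes H'$.
The Bohr frequencies $\omega$ of $K+\sum_l\xi_lE_{ll}$ are bounded by
$CN^2$. Averaging over the hold time multiplies the squared norm of the
component of $X$ with frequency $\omega$ by
\[
 \frac{\sin^2(\omega\tau/2)}{(\omega\tau/2)^2}
 \le\frac1{1+\omega^2\tau^2/12}\le1-\frac{\omega^2}{CN^4}.
\]
Averaging over $\xi$ and using convexity yields
\begin{gather}
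 \|\cM X\|^2\le\|X\|^2-\mathcal E^2/(CN^4),\label{eq:diss}\\
 \mathcal E^2=\|[K,X]\|^2+\frac{w^2}{12}\sum_l\|[E_{ll},X]\|^2 .\nonumber
\end{gather}

Let $X_0,X_1,X_2,X_3$ be the orthogonal projections of $X$ onto four nested
spaces: the commutant of all $E_{ll}$, the commutant of $U(L)$,
${\rm span}\{1,F\}$, and ${\rm span}\{1\}$. We claim that
\begin{align}
 \|X-X_0\|&\le\sqrt{12}\,\mathcal E/w,\label{eq:s1}\\
 \|X_0-X_1\|&\le\sqrt{2L^3}\,\|[K,X_0]\|,\label{eq:s2}\\
 \|X_1-X_2\|&\le\sqrt{15L}\,\|[K,X_1]\|/|U|,\label{eq:s3}\\
 \|X_2-X_3\|&\le\sqrt{L/N}\,\|[K,X_2]\|/\Delta,\label{eq:s4}
\end{align}
the last one for $H\neq H'$.
Equation~\eqref{eq:s1} holds because the $E_{ll}$ commute and have integer
spectra.

Equation~\eqref{eq:s2} is due to the hopping.
Different hopping terms change the $E_{ll}$ in different ways.
Their commutators with $X_0$ are thus orthogonal to each other and to that
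of the diagonal part of $K$, which gives
$\sum_{l<L}\|[E_{l,l+1},X_0]\|^2\le\|[K,X_0]\|^2$.
Under the group $U(2)$ of the bond $(l,l+1)$, $X_0$ has weight zero.
The commutator with $E_{l,l+1}$ therefore multiplies the squared norm of
its spin-$j$ component by $j(j+1)$, which is at least $2$ unless $j=0$.
Hence no element of this $U(2)$ moves $X_0$ by more than
$\sqrt2\|[E_{l,l+1},X_0]\|$.
Every element of $U(L)$ is a product of such transformations in which each
bond occurs at most $L$ times \cite{Rec}.
By the triangle and Cauchy-Schwarz inequalities it moves $X_0$ by at most
$\sqrt{2L^3}\|[K,X_0]\|$.
Averaging over $U(L)$ turns $X_0$ into $X_1$ and proves
Eq.~\eqref{eq:s2}.

Equation~\eqref{eq:s3} is due to the interaction.
We can write $X_1=\sum_Sf_SP_S$.
Keeping only the blocks of $K$ that change $S$ by two, Eq.~\eqref{eq:Q}
gives
\[
 \|[K,X_1]\|^2\ge
 \frac{8U^2\sum_{S\ge2}d_S\beta(S)|f_S-f_{S-2}|^2}{L(L+1)(L+3)} .
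\]
The sequence $d_S$ is a product of positive linear functions of $S$ and
hence log-concave.
If $S_*$ maximizes it among the spins with the parity of $S$, then
$d_{S'}\ge d_S$ for all $S'$ between $S$ and $S_*$.
Writing $f_S-f_{S_*}$ as a telescoping sum, we find
\begin{align*}
 \|X_1-X_2\|^2&\le\sum_Sd_S|f_S-f_{S_*}|^2\\
 &\le N^2\sum_{S\ge2}d_S|f_S-f_{S-2}|^2 .
\end{align*}
Now $\beta(S)\ge N^2L(L-1)/30$ for $2\le S\le N$, and
$(L+1)(L+3)\le4L(L-1)$ for $L\ge3$. This proves Eq.~\eqref{eq:s3}.

Finally, $[K,F]=(H-H')^-F$ has squared norm $2D^2\chi\Delta^2$ by
Eq.~\eqref{eq:chi}, whereas $\|F-1/D\|^2=D^2-1$.
This proves Eq.~\eqref{eq:s4}.

We chain the four estimates by means of
$\|[K,Y]\|\le\|[K,Y']\|+CN^2\|Y-Y'\|$.
Their left-hand sides are then bounded by $C\mathcal E$ times $1$,
$L^{3/2}N^2$, $L^2N^4$ and $L^{5/2}N^{11/2}/\Delta$, respectively.
For $\Pi X=0$, Eq.~\eqref{eq:diss} thus gives $\|\cM X\|\le e^{-g}\|X\|$.
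Since $\cM$ and its adjoint fix the range of $\Pi$, this bound can be
iterated. $\square$

To prove Theorem~\ref{thm:main}(a), we take $\epsilon'=\epsilon$ and
$\Phi'=-\Phi$. Then $\E p_\bn=\langle\Omega|\cM^M(\rho)|\Omega\rangle$,
where $\rho$ projects onto $|\bi,\bn\rangle$.
As $\langle\Omega|\Omega\rangle=D$, replacing $\cM^M$ by $\Pi$ costs at
most $De^{-gM}$.
If $\sin\Phi\ne0$, then $\Delta^2=8\sin^2\Phi$ and $\Pi\rho=1/D^2$.
If $\sin\Phi=0$, then $H=H'$, and $\Pi\rho$ spreads the weight
$(1+\delta_{\bn,\bi})/2$ uniformly over the symmetric subspace.
This subspace has dimension $D(D+1)/2$ and contains $|\Omega\rangle$.
In both cases $\langle\Omega|\Pi\rho|\Omega\rangle=p^*_\bn$, which proves
Eq.~\eqref{eq:a}.

\subsection{Dephasing by a weak flux}

On traceless operators, the eigenvalue $1$ of $\cM$ at $\Phi=0$ is simple,
and the rest of the spectrum lies strictly inside the unit disk.
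This eigenvalue is therefore analytic in $\Phi$ \cite{Kat}.
It is real because $\cM$ preserves Hermiticity, and even because exchanging
the replicas reverses $\Phi$.
It thus equals $1-\kappa\Phi^2+O(\Phi^4)$, and Lemma~\ref{lem:two} forces
$\kappa>0$. For $M\to\infty$ with $M\Phi^2$ and all other parameters fixed,
we obtain a Gaussian line shape,
\begin{equation}
 \E p_\bn\to\frac1D+\Big(\frac{1+\delta_{\bn,\bi}}{D+1}-\frac1D\Big)
 e^{-\kappa M\Phi^2}.
\end{equation}

\section{Disorder average for a single waveform}
\label{sec:single}

Part (b) involves products of two probabilities and hence four replicas.
We reduce this problem to Lemma~\ref{lem:two}.
The idea is to conjugate one available generator with an already randomized
evolution, as in Ref.~\cite{Haf}, and to bound the outcome by a Casimir
operator, as in Ref.~\cite{Haa}.

\begin{lemma}\label{lem:four}
Let $r\le4$ distinct Hamiltonians $H_1,\dots,H_r$ of the above type have
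pairwise mismatch at least $\Delta_0\in(0,1]$.
Let $V=(V_1,\dots,V_r)$ be their $M$-step propagators for the same waveform.
Let $\pi(V)$ be a tensor product of at most eight factors, containing each
$V_a$ as often as its complex conjugate.
Then $\E\pi(V)$ differs from the Haar average over $U(D)^r$ by at most
$e^{-g'M}$ in operator norm, where $g'=\Delta_0^4/(CL^{13}N^{37})$.
\end{lemma}

\textit{Proof.}
Let $\psi$ be a unit vector orthogonal to the invariant vectors of $\pi$,
and let $\pi'$ be the induced representation of $r$-tuples of Hermitian
operators. A single operator is understood to be repeated $r$ times.
The derivation of Eq.~\eqref{eq:diss} applies unchanged and gives
$\|\E\pi(u)\psi\|^2\le1-\mathcal E^2/(CN^4)$ with
\[
 \mathcal E^2=\|\pi'(H_1,\dots,H_r)\psi\|^2
 +\frac{w^2}{12}\sum_l\|\pi'(\hat n_l)\psi\|^2 .
\]
One step moves $\psi$ by at most $\tau\mathcal E$ in root mean square, so
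that $m$ steps move it by at most $m\tau\mathcal E$.
Put $A=\hat n_1-N/L$, for which $\|\pi'(A)\|_{\rm op}\le8N$.
For the $m$-step propagators we have
$\pi'(VAV^\dagger)=\pi(V)\pi'(A)\pi(V)^{-1}$ and therefore
\begin{equation}
 I\equiv\E\|\pi'(VAV^\dagger)\psi\|^2
 \le(\sqrt{12}/w+8Nm\tau)^2\mathcal E^2 .
 \label{eq:I}
\end{equation}

On the other hand, $I$ is a sum of $r^2\le16$ linear functionals of the
operators $\E\,V_aAV_a^\dagger\otimes V_bAV_b^\dagger$.
Each functional is bounded by $64$ on matrix units and so has norm at most
$64D^2$. By Lemma~\ref{lem:two}, replacing these operators by
$\Pi(A\otimes A)$ changes $I$ by at most $2^{10}D^2e^{-gm}\tr A^2$, with
$g=\Delta_0^2/(CL^5N^{15})$.
For $a\ne b$ this projection vanishes, since $\tr A=0$.
For $a=b$ it equals $(F-1/D)\tr A^2/(D^2-1)$.

The operator $F-1/D$ produces the quadratic Casimir operator of the $a$th
copy of $SU(D)$. For an integer highest weight $\lambda\ne0$ with
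$\sum_i\lambda_i=0$, its eigenvalue is
\[
 \sum_i\lambda_i^2+\sum_{i<j}(\lambda_i-\lambda_j)\ge2+2(D-1)=2D .
\]
Every irreducible component of $\psi$ is nontrivial for some $a$.
Choosing $m=\lceil g^{-1}\ln(2^{10}D^3)\rceil\le CL^6N^{16}/\Delta_0^2$, we
conclude that
\[
 I\ge\frac{\tr A^2}{D}=\chi\Big(1-\frac1L\Big)\ge\frac{2N}{3L}.
\]
Equation~\eqref{eq:I} now gives $\mathcal E^2\ge1/(CLNm^2)$.
Each step thus contracts the orthogonal complement of the invariant vectors
by $e^{-g'}$. $\square$

To prove Theorem~\ref{thm:main}(b), let $Z(\epsilon)=p_\bn/p_\bn^*$.
The left-hand side of Eq.~\eqref{eq:b} is the average of
\[
 \Gamma=\E\big[(Z(\epsilon)-1)(Z(\epsilon')-1)\big]
\]
over independent $\epsilon$ and $\epsilon'$.
By Eq.~\eqref{eq:p}, a product of two probabilities is a matrix element of
a representation $\pi$ as in Lemma~\ref{lem:four}, taken between vectors of
norm $1$ and $D^2$.

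Choose $\Delta_0\le s$ and suppose that
$|\epsilon_1-\epsilon_2-\epsilon_1'+\epsilon_2'|\ge\sqrt2\Delta_0$.
The two or four distinct Hamiltonians among $H(\epsilon,\pm\Phi)$ and
$H(\epsilon',\pm\Phi)$ then have pairwise mismatch at least $\Delta_0$.
Under the Haar measure, $Z(\epsilon)$ and $Z(\epsilon')$ are independent
with mean one. Hence $|\Gamma|\le CD^4e^{-g'M}$.

The remaining pairs have probability at most $2\sqrt2\Delta_0/W$.
For them we use the Cauchy-Schwarz inequality and apply
Lemma~\ref{lem:four} to $Z(\epsilon)^2$.
The fourth absolute moment of a matrix element is $2/[D(D+1)]$ in the
circular unitary ensemble.
In the orthogonal one it is $8/[(D+1)(D+3)]$ on the diagonal and
$2/[D(D+3)]$ off it \cite{Mat}.
The Haar value of $Z^2$ is thus at most $2$. Altogether,
\[
 \E[(\overline Z-1)^2]\le C\Delta_0+CD^4e^{-g'M}.
\]
Taking $\Delta_0$ to be a sufficiently small constant times $s\eta$ and
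using $\ln D\le LN$ proves Eq.~\eqref{eq:b}.

\section{Comparison with noninteracting atoms}
\label{sec:free}

The interaction was needed only in Eq.~\eqref{eq:s3}.
For $U=\Phi=0$ the pseudospin itself is conserved, rather than just its
parity, and Eq.~\eqref{eq:law} fails.
This is the setting of multiparticle scattering in linear media
\cite{Urb16,Saf}. We now determine the full crossover between the two
situations.

Let $G(x,y)$ generate the Markov chain on $S=0,\dots,N$ with the rates
\begin{equation}
\begin{aligned}
 G_{S,S-2}&=\frac{x\beta(S)}{L^2},&
 G_{S,S+2}&=\frac{x\beta(-S-1)}{L^2},\\
 G_{S,S-1}&=\frac{y\alpha(S)}{L},&
 G_{S,S+1}&=\frac{y\alpha(-S-1)}{L},
\end{aligned}
\label{eq:G}
\end{equation}
and with vanishing row sums. We introduce
\[
 \gamma_k=\sum_{k_1+\dots+k_L=k}\ \prod_l
 \binom{n_l^{(i)}}{k_l}\binom{n_l}{k_l}
\]
and $e_k(z)=2^{-N}(z+1)^{N-k}(z-1)^k$.
Weights $\mu_S$ and $\nu_S$ are defined by expansion in Legendre
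polynomials $\mathcal P_S$,
\begin{equation}
 \sum_k\gamma_ke_k=\sum_S\mu_S\mathcal P_S,\qquad
 C_N^{(L/2)}=\sum_S\nu_S\mathcal P_S,
 \label{eq:weights}
\end{equation}
where $C_N^{(L/2)}$ is the Gegenbauer polynomial.

\begin{theorem}\label{thm:cross}
Fix $L$, $\epsilon$, $w$ and $\tau$.
There are constants $\kappa_U,\kappa_\Phi>0$, independent of $N$, such that
for every $N$, in the limit $M\to\infty$ with $\kappa_UMU^2\to x$ and
$\kappa_\Phi M\Phi^2\to y$,
\begin{equation}
 \E p_\bn\to p_\bn(x,y)=\sum_{S,S'}\mu_S\,[e^{G(x,y)}]_{SS'}\,
 \frac{\nu_{S'}}{d_{S'}} .
 \label{eq:cross}
\end{equation}
If the lattice is then enlarged by empty sites,
\begin{equation}
 \lim_{L\to\infty}Dp_\bn(x,y)
 =\sum_{k=0}^N\frac{\gamma_k}{\binom Nk}\,e^{-k(N-k)x-ky}.
 \label{eq:dilute}
\end{equation}
\end{theorem}

\textit{Proof.}
At $v\equiv(U,\Phi)=0$, $\cM$ is the identity on ${\rm span}\{P_S\}$.
By Eqs.~\eqref{eq:diss}--\eqref{eq:s2} it is a strict contraction on the
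orthogonal complement.
Analytic perturbation theory \cite{Kat} gives
\begin{equation}
 \cM^M=\mathcal A(v)\Theta(v)^M\mathcal B(v)+O(\zeta^M),\quad\zeta<1,
 \label{eq:kato}
\end{equation}
uniformly for small complex $v$.
The three factors are analytic, and at $v=0$ they are the inclusion of,
the identity on, and the projection onto ${\rm span}\{P_S\}$.

To identify $\Theta$, consider the stochastic matrix
\[
 T_{SS'}=\frac{\tr(P_{S'}\cM^MP_S)}{d_S}
 =\frac{\E\|P_{S'}(V_\Phi\otimes V_{-\Phi})P_S\|^2}{d_S}.
\]
Up to the unperturbed propagator, which conserves $S$, we have
$V_\Phi\otimes V_{-\Phi}=1-iU\hat A_M^+-i\Phi\hat h_M^-+O(v^2)$.
Here $\hat A_M$ and $\hat h_M$ are the time integrals of $Q$ and
$\partial_\Phi H$ in the interaction picture.
They are a two-body and a traceless one-body operator, and their matrices
do not depend on $N$.
By their parity under $F$, $\hat A_M^+$ changes $S$ by $0$ or $\pm2$ and
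$\hat h_M^-$ by $\pm1$.

Equations~\eqref{eq:one} and \eqref{eq:two} therefore give
$T=1+G(U^2x_M,\Phi^2y_M)+O(v^3)$ at fixed $M$, with
\[
 x_M=\frac{L^2\,\E\|(A_M)_{\mathcal V}\|^2}{\dim\mathcal V},\qquad
 y_M=\frac{4L\,\E\|h_M\|^2}{L^2-1}.
\]
The upward rates follow from Hermiticity and the identity
$d_SG_{SS'}=d_{S'}G_{S'S}$, which is a consequence of Eqs.~\eqref{eq:d} and
\eqref{eq:rates}.

We compare Taylor coefficients with Eq.~\eqref{eq:kato} as $M\to\infty$.
The first-order term of $\Theta$ must vanish, and its second-order term must
be the limit of $G(U^2x_M,\Phi^2y_M)/M$.
Hence $\kappa_U=\lim x_M/M$ and $\kappa_\Phi=\lim y_M/M$ exist, and
$\Theta^M\to e^{G(x,y)}$.
At $\Phi=0$, Eqs.~\eqref{eq:diss}--\eqref{eq:s3} show that all but two of
the $N+1\ge3$ eigenvalues of $\Theta$ lie inside the unit circle by at
least a constant times $U^2$. Thus $\kappa_U>0$.
The same argument for a single atom, where $X_1=X_2$ and
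Eq.~\eqref{eq:s4} applies, gives $\kappa_\Phi>0$.
This proves Eq.~\eqref{eq:cross} with $\mu_S=\tr(P_S\rho)$ and
$\nu_S=\langle\Omega|P_S|\Omega\rangle$.

To evaluate these weights, we rotate the pseudospin about the $y$ axis by
the angle $\arccos z$ and project back onto $S_z=0$.
Expanding the rotated creation operators gives
\begin{equation}
 \sum_S\mathcal P_S(z)P_S=\sum_ke_k(z)Y_k ,
 \label{eq:rot}
\end{equation}
where $Y_k$ is the sum over all ways of selecting $k$ atoms in each replica
and exchanging the two groups.
Since $\tr(Y_k\rho)=\gamma_k$, this yields the first of
Eqs.~\eqref{eq:weights}.
The operator \eqref{eq:rot} conserves all $E_{ll}$ and has the expectation
value $\prod_l\mathcal P_{m_l}(z)$ in $|\mathbf m,\mathbf m\rangle$.
The sum over $\mathbf m$ is the coefficient of $t^N$ in
$(1-2zt+t^2)^{-L/2}$, which yields the second.

It remains to let $L\to\infty$.
Almost all basis states then have their atoms on distinct sites, so that
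\[
 \frac{\tr Y_kY_{k'}}{D^2}\to\delta_{kk'}\binom Nk^2,\qquad
 \frac{\langle\Omega|Y_k|\Omega\rangle}{D}\to\binom Nk .
\]
Hence $D\nu_S/d_S\to\sum_kY_k(S)/\binom Nk$, where $Y_k(S)$ is the
eigenvalue of $Y_k$ in the sector $S$.
Expanding Eq.~\eqref{eq:rot} about $z=1$ shows that $Y_k(S)$ is an even
polynomial of degree $2k$ in $\sigma=S+\frac12$, independent of $L$.
The $Y_k$ are thus the orthogonal polynomials of the weight
$\lim d_S/D^2$, with respect to which the limiting generator is
self-adjoint. On an even polynomial $f(\sigma)$ this generator acts as
\begin{multline*}
 x\frac{[(\sigma-1)^2-\frac14][(\sigma+N)^2-\frac14]}{16\sigma(\sigma-1)}
 [f(\sigma-2)-f(\sigma)]\\
 +y\frac{(\sigma-\frac12)(\sigma+N+\frac12)}{4\sigma}
 [f(\sigma-1)-f(\sigma)],
\end{multline*}
plus the same expression with $\sigma\to-\sigma$.
All poles cancel, and $\sigma^{2k}$ is mapped to
$-[k(N-k)x+ky]\sigma^{2k}$ plus lower even powers.
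Each $Y_k$ is therefore an eigenfunction with this eigenvalue, and
Eq.~\eqref{eq:dilute} follows. $\square$

The $k$th term of Eq.~\eqref{eq:dilute} can be read as the process in which
$k$ of the atoms follow time-reversed paths.
Each of them is dephased by the flux, and each of the $k(N-k)$ pairs with
opposite orientations is dephased by collisions.
An Ising description of the two orientations was previously found for the
spectral form factor of random circuits \cite{Wu}.

For $x=y=0$ all terms survive.
If the atoms start on distinct sites and $j$ of them are found on new sites,
with the other initial sites singly occupied, then
$\gamma_k=\binom{N-j}{k}$ and
\begin{equation}
 Dp_\bn\to\frac{N+1}{j+1}.
\end{equation}
Free bosons thus show a broad cone of height $N+1$ in Fock space.
If all atoms start on one site, then $\gamma_k=\binom Nk^2$ for the return,
and the height is $2^N$.
As $x$ grows, only $k=0$ and $k=N$ remain, and the cone collapses to
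$1+\delta_{\bn,\bi}e^{-Ny}$.

The excess is present in small rings too.
For the return to $|1,2,2,0\rangle$, the spins $S=1,3,5$ have
$\mu_S=\frac{11}{35},\frac{14}{35},\frac{10}{35}$,
$\nu_S=\frac{72}7,\frac{64}3,\frac{512}{21}$ and $d_S=540,770,286$.
This gives $p_{\bi}(0,0)\simeq0.0414$, compared with $2/57\simeq0.0351$.

\section{Interplay with localization and energy conservation}
\label{sec:static}

In the static ring, Ref.~\cite{SD} found an additional memory of the
initial state which is insensitive to the flux and dominates at strong
disorder. Theorem~\ref{thm:main} shows that the modulation removes this
memory, however large $W$ and however small $w$ may be, while it preserves
the interference peak.

Without the modulation, energy conservation alone rules out
Eq.~\eqref{eq:law}. Let $p(\bn|\bn')$ be the static transition probability
averaged over infinite time and over the disorder.
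With $\delta n_l=n_l-N/L$, we define
\[
 R=\frac{\sum_{\bn,\bn'}p(\bn|\bn')\,\delta\bn\cdot\delta\bn'}
 {\sum_\bn|\delta\bn|^2}.
\]
Equation~\eqref{eq:law} would give $R\le1/(D+1)$.
By Mazur's inequality \cite{Maz}, the time average of
$\langle\delta\hat n_l(t)\delta\hat n_l\rangle$ is at least
$\langle\delta\hat n_lH\rangle^2/{\rm Var}\,H$, where
$\langle\cdot\rangle=\tr(\cdot)/D$.
Let $\Sigma$ be the sum of the squared deviations of the $\epsilon_l$ from
their spatial mean.
As $Q$ is uncorrelated with traceless one-body operators,
Eq.~\eqref{eq:chi} yields
\[
 R\ge\frac1{L-1}\,
 \overline{\left(\frac{\Sigma}{\Sigma+2L+U^2{\rm Var}\,Q/\chi}\right)} .
\]
For the parameters $L=4$, $N=5$, $U=1$, $W=4$ of Ref.~\cite{SD}, we have
$\chi=9/4$, ${\rm Var}\,Q=36/7$, $\overline\Sigma=4$ and $\Sigma\le16$.
Hence $R\ge7/138$ at every flux, almost three times $1/57$.

\section{Conclusion}

We have shown that an arbitrarily weak time-symmetric random modulation
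turns coherent backscattering in Fock space into an exact law of the
disordered Bose-Hubbard ring.
The enhancement tends to two for every size, filling, disorder strength and
nonzero interaction. It is established in polynomial time, requires only an
average over static disorder, and disappears when a flux breaks
time-reversal symmetry.
The crossover function \eqref{eq:cross} shows how collisions reduce the
larger and broader peak of free bosons to this universal form.

Two questions remain open.
The true convergence time is probably far below our bounds, as the
simulations of Ref.~\cite{Ver} suggest.
A proof for the static ring would have to replace $1/D$ by an
energy-resolved background and is likely to require control of its
eigenstates.

\begin{thebibliography}{99}
\bibitem{Deu} J. M. Deutsch, Phys. Rev. A \textbf{43}, 2046 (1991).
\bibitem{Sre} M. Srednicki, Phys. Rev. E \textbf{50}, 888 (1994).
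\bibitem{Akk} E. Akkermans and G. Montambaux, \textit{Mesoscopic Physics of
Electrons and Photons} (Cambridge University Press, 2007).
\bibitem{Eng} T. Engl, J. Dujardin, A. Arg\"uelles, P. Schlagheck,
K. Richter, and J. D. Urbina, Phys. Rev. Lett. \textbf{112}, 140403 (2014).
\bibitem{SD} P. Schlagheck and J. Dujardin, Ann. Phys. (Berlin)
\textbf{529}, 1600311 (2017); arXiv:1610.04350.
\bibitem{Sch19} P. Schlagheck, D. Ullmo, J. D. Urbina, K. Richter, and
S. Tomsovic, Phys. Rev. Lett. \textbf{123}, 215302 (2019).
\bibitem{Hum} Q. Hummel and P. Schlagheck, arXiv:2202.04596.
\bibitem{Urb26} J. D. Urbina and K. Richter, arXiv:2604.12745.
\bibitem{Hai} C. Hainaut \textit{et al.}, Nat. Commun. \textbf{9}, 1382
(2018).
\bibitem{Kha} K. Khanna, A. Kumar, R. Vasseur, and A. W. W. Ludwig,
arXiv:2501.13161.
\bibitem{Wu} W. Wu, S. Shivam, and A. Chan, arXiv:2503.23475.
\bibitem{Dys} F. J. Dyson, J. Math. Phys. \textbf{3}, 140 (1962).
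\bibitem{Ban} L. Banchi, D. Burgarth, and M. J. Kastoryano, Phys. Rev. X
\textbf{7}, 041015 (2017).
\bibitem{Ver} B. Vermersch, A. Elben, M. Dalmonte, J. I. Cirac, and
P. Zoller, Phys. Rev. A \textbf{97}, 023604 (2018).
\bibitem{How} R. Howe, Trans. Am. Math. Soc. \textbf{313}, 539 (1989).
\bibitem{Rec} M. Reck, A. Zeilinger, H. J. Bernstein, and P. Bertani,
Phys. Rev. Lett. \textbf{73}, 58 (1994).
\bibitem{Kat} T. Kato, \textit{Perturbation Theory for Linear Operators}
(Springer, 1966), Chap.~II.
\bibitem{Haf} J. Haferkamp, Quantum \textbf{6}, 795 (2022).
\bibitem{Haa} J. Haah, Y. Liu, and X. Tan, arXiv:2402.05239.
\bibitem{Mat} S. Matsumoto, Random Matrices Theory Appl. \textbf{1},
1250005 (2012).
\bibitem{Urb16} J. D. Urbina, J. Kuipers, S. Matsumoto, Q. Hummel, and
K. Richter, Phys. Rev. Lett. \textbf{116}, 100401 (2016).
\bibitem{Saf} M. Safadi \textit{et al.}, Nat. Phys. \textbf{19}, 562 (2023).
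\bibitem{Maz} P. Mazur, Physica \textbf{43}, 533 (1969).
\end{thebibliography}

\end{document}
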